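# Kapranov dg-manifolds over any ring: the first obstruction to linearization lies in prime-power degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent-Gengoux, Stiénon and Xu attached a Kapranov dg-manifold to every pair of real or complex Lie algebroids, and proved that it is linearizable if and only if the Atiyah class vanishes. We find the sharp form of this theorem for Lie–Rinehart pairs over an arbitrary commutative ring. The first obstruction to linearization lies in degree $2$ or in a degree $p^e$, where $p$ is a non-invertible prime. Every such degree occurs. The linearization theorem needs no flatness or projectivity, so it also extends the characteristic-zero result to singular pairs.

## 1. Introduction

Let $R$ be a commutative ring. A *pair* $(L,A)$ consists of a Lie–Rinehart algebra $L$ over $R$ and an $R$-submodule $A\subset L$ closed under the bracket. We take $\mathbb Z$ as ground ring, which does not change the enveloping algebra $U(L)$. Put
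$$B=L/A,\qquad D=U(L)/U(L)A .$$
Both are $A$-modules, $B$ through the Bott action $a\bar l=\overline{[a,l]}$. Tensor and symmetric powers are over $R$. A map is *$A$-linear* if it is $R$-linear and commutes with $A$.

We say that *the Atiyah class vanishes* if $B$ has an $L$-connection $\nabla$ that extends the Bott action and satisfies $[\nabla_a,\nabla_l]=\nabla_{[a,l]}$ for $a\in A$, $l\in L$. For vector bundles this is the usual meaning [CSX].

### Previous results

Extending work of Kapranov [K], Laurent-Gengoux, Stiénon and Xu [LSX] proved three results for pairs of real or complex Lie algebroids:

* there is a filtered coalgebra isomorphism $\mathrm{pbw}:S(B)\to D$;
* it makes $A[1]\oplus B$ a Kapranov dg-manifold, canonical up to isomorphism;
* this dg-manifold is linearizable if and only if the Atiyah class vanishes.

There are versions for Lie groupoids [LV], dg manifolds [SSX] and dg Lie algebroids [BSSX], and general linearization criteria in [BSSX, SW]. All of these are in characteristic zero.

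The corresponding splitting theorem for the $A$-module $D$ is due to Calaque, Căldăraru and Tu [CCT] for Lie algebras in characteristic zero; see also Grinberg [G]. Calaque [C, §5] proves it for Lie–Rinehart pairs over a ring under two assumptions: that $S(L)\to\operatorname{gr}U(L)$ is an isomorphism, and that $T(B)\to S(B)$ has an $A$-linear section. In characteristic $p$, symmetrization supplies such a section only in degrees below $p$. We make neither assumption.

### Definitions

Let $D_n$ be the module presented by words of length at most $n$ in $L$, subject to the relations of $D$ of length at most $n$. Section 2 gives the details. We have $D=\varinjlim D_n=:D_\infty$ and $D_1=R\oplus B$. If $B$ is projective, $D_n$ is the $n$-th step of the usual filtration of $D$. The symbol map gives a complex of $A$-modules
$$0\to D_{n-1}\xrightarrow{\ \iota\ }D_n\xrightarrow{\ \mathrm{sb}\ }S^nB\to0, \tag{$E_n$}$$
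which is exact except possibly on the left. Define
$$\nu(L,A)=\inf\{n:(E_n)\text{ is not split exact as a sequence of }A\text{-modules}\}\in\{2,3,\dots,\infty\}.$$

A *logarithm of order $n$*, for $1\le n\le\infty$, is an $R$-linear map $\pi:D_n\to B$ with $\pi(1)=0$ and $\pi(l)=\bar l$. It is *invariant* if it is $A$-linear. We write $(d_A\pi)(a)=a\circ\pi-\pi\circ a$.

For an $R$-linear map $\phi:S(B)\to B$, put
$$\hat\phi(b_1\cdots b_m)=\sum_{J}\phi(b_J)\,b_{J^c},\qquad (\exp\phi)(b_1\cdots b_m)=\sum_\Pi\prod_{J\in\Pi}\phi(b_J).$$
Here $J$ runs over subsets and $\Pi$ over set partitions of $\{1,\dots,m\}$.

A *Kapranov structure* is an $A$-module structure on $S(B)$ of the form
$$\delta_a=\nabla^{\mathrm{Bott}}_a-\widehat{\mathcal R(a)},\qquad \mathcal R=\sum_{k\ge2}\mathcal R_k,\qquad \mathcal R_k:A\otimes S^kB\to B .$$
Isomorphisms are intertwiners $\exp\phi$ with $\phi(1)=0$ and $\phi|_B=\mathrm{id}$. The functions on the associated dg-manifold are the Chevalley–Eilenberg cochains of $A$ with values in $\operatorname{Hom}_R(S(B),R)$. For real or complex Lie algebroids this agrees with [LSX, §4.2], with linear parts normalized.

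A structure is *linearizable to order $n$* if it is isomorphic to one with $\mathcal R_2=\dots=\mathcal R_n=0$. It is *linearizable* if it is isomorphic to one with $\mathcal R=0$.

### New results

**Theorem 1 (construction).** *A logarithm of infinite order exists in each of the following cases:*

* *$B$ is projective;*
* *$R$ is a $\mathbb Q$-algebra, $A$ is a direct summand of the $R$-module $L$, and $B$ has an $L$-connection.*

*For any pair with a logarithm $\pi$ of infinite order, the following hold.*

*(a) The formula*
$$\sigma_\pi(l_1\cdots l_m)=\sum_\Pi\prod_{J\in\Pi}\pi(l_J), \tag{1}$$
*where $l_J$ is the ordered subword, defines an isomorphism of filtered coalgebras $D\to S(B)$.*

*(b) It carries the $A$-action on $D$ to the Kapranov structure with $\mathcal R=(d_A\pi)\circ\sigma_\pi^{-1}$. The term $\mathcal R_2$ is the Atiyah cocycle of the connection $\nabla_l\bar l'=\pi(ll')$. Different logarithms give canonically isomorphic structures.*

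*(c) This structure is linearizable to order $n$ if and only if $\nu(L,A)>n$. It is linearizable if and only if $\nu(L,A)=\infty$.*

For $n\ge2$ let $g_n=\gcd_{0<k<n}\binom nk$. Classically, $g_n=p$ if $n$ is a power of a prime $p$, and $g_n=1$ otherwise. The main result is the following.

**Theorem 2 (linearization).** *Let $(L,A)$ be any pair and let $2\le n\le\nu(L,A)$ be an integer. If $n=2$, assume that the Atiyah class vanishes. Then $g_n$ annihilates the kernel of $\iota:D_{n-1}\to D_n$, and there is an $A$-linear map $s:S^nB\to D_n$ with $\mathrm{sb}\circ s=g_n$. Consequently:*

*(a) $\nu(L,A)\in\{2,\infty\}\cup\{p^e: p\text{ prime and not invertible in }R,\ e\ge1\}$.*

*(b) If $n\ge3$ and a structure from Theorem 1 has $\mathcal R_2=\dots=\mathcal R_{n-1}=0$, then $g_n\mathcal R_n$ is a coboundary.*

*(c) If $R$ is a $\mathbb Q$-algebra, the Atiyah class vanishes if and only if $\nu(L,A)=\infty$. In that case there is an $A$-linear isomorphism of filtered coalgebras $D\cong S(B)$.*

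Thus, in characteristic $p$, linearizability to order $p^e$ implies linearizability to order $p^{e+1}-1$ for every $e\ge 1$.

Part (c) contains the linearization theorem of [LSX]. It also applies to singular pairs over $C^\infty(M)$, and the PBW property $\operatorname{gr}D=S(B)$ is part of its conclusion. For $A=0$ it gives the PBW theorem for every Lie–Rinehart algebra over a $\mathbb Q$-algebra that has a connection on itself. The case of zero anchor is a theorem of Cohn [Co].

**Theorem 3 (sharpness).** *Let $\Bbbk$ be a commutative ring, $p$ a prime not invertible in $\Bbbk$, and $e\ge1$. There are pairs with vanishing Atiyah class and $\nu=p^e$ of each of the following kinds:*

*(a) pairs of Lie algebras over $\Bbbk$, with $A$ and $B$ free of finite rank;*

*(b) pairs over a polynomial ring over $\Bbbk$, with $A$ free of rank $16$ and $B$ free of rank $5$.*

*The values $2$ and $\infty$ occur for Lie algebras over every nonzero ring.*

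So the list in Theorem 2(a) is exact, and the Atiyah class decides linearizability for all pairs over $\Bbbk$ precisely when $\Bbbk$ is a $\mathbb Q$-algebra. By (b), it is not enough to assume that $p$ is large compared with the ranks.

**Theorem 4 (varieties).** *Let $X$ be a smooth variety over an algebraically closed field of characteristic $p$. Let $\mathcal D_n$ be its sheaf of crystalline differential operators of order at most $n$. Let $\nu(X)$ be the least $n$ for which $\mathcal D_n\to S^n\mathcal T_X$ has no left $\mathcal O_X$-linear section. Then $\nu(X)$ is $2$, $\infty$ or a power of $p$. Every $p^e$ with $e\ge1$ occurs for a quasi-projective $X$.*

The recursion of [LSX] composes operators of orders $1$ and $n-1$, and then divides by $n$. We compose operators of orders $k$ and $n-k$ for all $k$, and combine the resulting factors $\binom nk$. This use of $g_n$ is modelled on Lazard's work on formal group laws [La]. Induced modules and their coproduct are used in [CCT], and free presentations were applied to PBW problems by Higgins [H]. Formula (1) is the familiar Faà di Bruno formula for coalgebra morphisms.

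We use Rinehart's theorem [R, Theorem 3.1]: if $L$ is projective over $R$, then $S(L)\to\operatorname{gr}U(L)$ is an isomorphism.

## 2. Truncated induced modules

For a word $w=l_1\cdots l_m$ in $L$ and $f\in R$, write $w(f)=l_1(\cdots l_m(f))$. A sum over $w'\sqcup w''=w$ runs over the $2^m$ ways to divide $w$ into two ordered subwords.

Let $E$ be an $A$-module. Define $I_n(E)$ to be the $R$-module generated by symbols $\langle w;x\rangle$, with $w$ of length at most $n$ and $x\in E$. The symbols are additive in each letter and in $x$. We impose the following relations whenever all the words in them have length at most $n$:
$$\begin{aligned}
\langle ull'v;x\rangle-\langle ul'lv;x\rangle&=\langle u[l,l']v;x\rangle, &&\text{(R1)}\\
\langle u(fl)v;x\rangle&=\textstyle\sum_{u'\sqcup u''=u}u'(f)\,\langle u''lv;x\rangle, &&\text{(R2)}\\
\langle u;fx\rangle&=\textstyle\sum_{u'\sqcup u''=u}u'(f)\,\langle u'';x\rangle, &&\text{(R3)}\\
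\langle ua;x\rangle&=\langle u;ax\rangle\qquad(a\in A). &&\text{(R4)}
\end{aligned}$$
The functor $I_n$ is additive, and $I_0(E)=E$.

Set $D_n=I_n(R)$ and write $w$ for $\langle w;1\rangle$. Relation (R3) eliminates the last slot. Hence $D_n$ is presented by multi-additive words subject to (R1), (R2) and $ua=0$; the other relations follow by the Leibniz rule.

**Symbols.** Let $\iota:I_{n-1}(E)\to I_n(E)$ be the evident map, which need not be injective. Modulo its image, the relations say that $\langle l_1\cdots l_n;x\rangle$ is $R$-multilinear, symmetric in the letters, and zero when a letter lies in $A$. So we have an exact sequence
$$I_{n-1}(E)\xrightarrow{\ \iota\ }I_n(E)\xrightarrow{\ \mathrm{sb}\ }S^nB\otimes E\to0. \tag{2}$$

**Left multiplication.** For $l\in L$, define $I_{n-1}(E)\to I_n(E)$ by
$$l\cdot f\langle w;x\rangle=f\langle lw;x\rangle+l(f)\langle w;x\rangle .$$
This sends each relation to the same relation with $u$ replaced by $lu$, so it is well defined. It commutes with $\iota$, and
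$$(fl)\cdot y=f(l\cdot y),\qquad l\cdot(fy)=f(l\cdot y)+l(f)\,\iota y,\qquad l\cdot l'\cdot y-l'\cdot l\cdot y=\iota([l,l']\cdot y). \tag{3}$$
Thus $\varinjlim D_n$ is a $U(L)$-module generated by an element killed by $A$. Since all its relations hold in $D$, it equals $D$.

**The action of $A$.** For $a\in A$ and $w=l_1\cdots l_m$, define
$$a*f\langle w;x\rangle=a(f)\langle w;x\rangle+f\sum_i\langle l_1\cdots[a,l_i]\cdots l_m;x\rangle+f\langle w;ax\rangle .$$
The element $a$ acts as a derivation of every operation that occurs in the relations. So this is a well-defined Lie action on $I_n(E)$. From the definition, (R1) and (R4) we get
$$a*(l\cdot y)=[a,l]\cdot y+l\cdot(a*y),\qquad a\cdot y=\iota(a*y). \tag{4}$$
The action is $R$-linear in $a$. Indeed, by induction on word length,
$$(fa)*(l\cdot y)=f[a,l]\cdot y-l(f)\,a\cdot y+f\,l\cdot(a*y)+l(f)\,\iota(a*y)=f\,\bigl(a*(l\cdot y)\bigr).$$
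Hence (2) is a sequence of $A$-modules.

**Concatenation.** By (3) and (4) there is a well-defined $A$-linear map
$$\mu:I_k(D_j)\to D_{k+j},\qquad \langle l_1\cdots l_m;y\rangle\mapsto\iota^{k-m}(l_1\cdot\ldots\cdot l_m\cdot y).$$
It is compatible with $\iota$ in both indices.

All these constructions are natural for morphisms of pairs, including morphisms that change $R$.

**Lemma 2.1.** *Let $\phi:I_n(E)\to M$ and $\psi:I_n(E')\to M'$ be $R$-linear. Then*
$$(\phi\star\psi)\langle w;x\otimes x'\rangle=\sum_{w'\sqcup w''=w}\phi\langle w';x\rangle\otimes\psi\langle w'';x'\rangle$$
*defines an $R$-linear map $I_n(E\otimes E')\to M\otimes M'$. It is $A$-linear if $\phi$ and $\psi$ are.*

*Proof.* Replacing $x$ by $fx$, or $x'$ by $fx'$, gives the same expression
$$\sum_{w_0\sqcup w_1\sqcup w_2=w}w_0(f)\,\phi\langle w_1;x\rangle\otimes\psi\langle w_2;x'\rangle .$$
So the formula is balanced over $R$ and respects (R3). The same expansion, applied in whichever factor contains the letter $fl$, gives (R2).

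In (R1), the terms with $l$ and $l'$ in different factors cancel, and the others give the right-hand side. Relation (R4) and equivariance follow from the Leibniz rule. ∎

In particular, $\Delta=\mathrm{id}\star\mathrm{id}$ is the usual coproduct $w\mapsto\sum w'\otimes w''$ on $D_n$.

A *cover* of a pair $P=(L,A)$ is a morphism $P_0=(L_0,A_0)\to P$ over $R$ that is surjective on both $L$ and $A$.

**Lemma 2.2.**

*(a) For a cover, $D_n(P_0)\to D_n(P)$ is onto. Its kernel is spanned by the words having a letter in $N=\ker(L_0\to L)$.*

*(b) Every pair has a cover with $A_0$ and $L_0/A_0$ free.*

*(c) If $B$ is projective, the maps $D_n\to D$ are injective. In particular every $(E_n)$ is exact.*

*Proof.* (a) Lifting letters defines a map from $D_n(P)$ to the stated quotient of $D_n(P_0)$. It is independent of the lifts by additivity, and every relation lifts. This map is the required inverse.

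(b) Let $\mathfrak f$ be the free Lie ring on the set $L$, and $\mathfrak f'$ the subring generated by the subset $A$. The multihomogeneous components of $\mathfrak f$ are free abelian groups, and $\mathfrak f'$ is a sum of some of them. The ring $\mathfrak f$ acts on $R$ through $L$. Take the action Lie–Rinehart algebras $L_0=R\otimes_{\mathbb Z}\mathfrak f$ and $A_0=R\otimes_{\mathbb Z}\mathfrak f'$.

(c) Replace $L$ by the free module $L_0$ of (b), and $A$ by its full preimage. This does not change $D_n$. Indeed, $N$ is now an ideal contained in the subalgebra, so (R1) moves a letter from $N$ to the end of a word, where it gives zero. We may therefore assume that $L\cong A\oplus B$ and $A$ are projective.

Choose lifts $S^iB\to U^{\le i}(L)$ of the inclusions $S^iB\subset S^iL$ that are linear for the right $R$-module structure. By Rinehart's theorem for $L$ and $A$, multiplication
$$S(B)\otimes U(A)\to U(L)$$
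is an isomorphism on associated graded modules. It is therefore a filtered isomorphism of right $U(A)$-modules.

Applying $-\otimes_{U(A)}R$ shows that $S^nB\to\operatorname{gr}_nD$ is bijective. So an element of $\ker(D_n\to D)$ has zero symbol. By (2) it comes from $\ker(D_{n-1}\to D)$, and induction finishes the proof. ∎

## 3. Logarithms

A *retraction* $\theta:I_k(E)\to E$ is an $R$-linear map that is the identity on $I_0(E)$.

By the relations, a retraction $I_1(E)\to E$ is the same as an $L$-connection on $E$ extending the $A$-action. It is $A$-linear exactly when $[\nabla_a,\nabla_l]=\nabla_{[a,l]}$. The module $R$ has the $A$-linear retractions $\langle w;f\rangle\mapsto w(f)$.

**Lemma 3.1.** *Let $\pi$ be a logarithm of order $n$.*

*(a) Formula (1) defines isomorphisms of coalgebras $\sigma=\sigma_\pi:D_m\to S^{\le m}B$ for $m\le n$. They are compatible with $\iota$, their top components are the symbol maps, and they are $A$-linear if $\pi$ is invariant.*

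*(b) If $k\le n$ and $\theta:I_k(E)\to E$ is a retraction, then $\sigma\star\theta$ gives isomorphisms $I_m(E)\to S^{\le m}B\otimes E$ for $m\le k$. They are compatible with $\iota$, and their top components are the symbol maps.*

*Proof.* We check that (1) respects the relations of $D_m$.

* In (R1), partitions that separate $l$ and $l'$ cancel. The others correspond to the partitions of $u[l,l']v$.
* In (R2), expanding the block containing $fl$ selects a subword $u'$ of $u$ inside that block. Deleting $u'$ gives a bijection from these choices to the pairs consisting of a subword $u'$ of $u$ and a partition of $u''lv$.
* In a word $ua$, the block containing $a$ ends in $a$, so $\pi$ kills it.

Dividing the blocks of a partition into two groups gives $\Delta\sigma(w)=\sum\sigma(w')\otimes\sigma(w'')$. If $\pi$ is invariant, the Leibniz rule shows that $\sigma$ is $A$-linear.

In both (a) and (b), the component of degree $m$ comes only from words of length $m$ partitioned into singletons. It is therefore the symbol. Now map (2) to the short exact sequence
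$$0\to S^{\le m-1}B\otimes E\to S^{\le m}B\otimes E\to S^mB\otimes E\to0,$$
with $E=R$ in case (a). Bijectivity follows by induction on $m$ and the snake lemma. ∎

**Corollary 3.2.** *For $n\le\infty$, an invariant logarithm of order $n$ exists if and only if $(E_m)$ is split exact over $A$ for every integer $m\le n$.*

*Proof.* One direction is Lemma 3.1(a). Conversely, choose $A$-linear left inverses $r_m:D_m\to D_{m-1}$ of $\iota$. Start from the projection $\pi_1:D_1\to B$ and set $\pi_m=\pi_{m-1}r_m$. These are compatible invariant logarithms. ∎

## 4. Proof of the linearization theorem

Write $\Delta_{k,j}:S^{k+j}B\to S^kB\otimes S^jB$ for a component of the coproduct. Its composite with multiplication is $\binom{k+j}k$.

**Proposition 4.1.** *Let $n=k+j$ with $k,j\ge1$, and let $\pi$ be a logarithm of order $n-1$. Suppose given retractions $\theta:I_k(D_i)\to D_i$ for $i=j-1,j$, compatible with $\iota:D_{j-1}\to D_j$.*

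*(a) There is an $R$-linear map $s_k:S^nB\to D_n$ with $\mathrm{sb}\circ s_k=\binom nk$. It is $A$-linear if $\pi$ and $\theta$ are.*

*(b) The integer $\binom nk$ annihilates the kernel of $\iota:D_{n-1}\to D_n$.*

*Proof.* For any pair, consider the double symbol
$$\mathrm{sb}_2:I_k(D_j)\to S^kB\otimes D_j\to S^kB\otimes S^jB .$$
By (2) and right exactness of the tensor product, it is onto, and its kernel is the sum of the images of $I_{k-1}(D_j)$ and $I_k(D_{j-1})$. Also $\mathrm{sb}\circ\mu=\mathrm{mult}\circ\mathrm{sb}_2$.

For the given pair, Lemma 3.1 provides isomorphisms
$$\tau=(1\otimes\sigma)(\sigma\star\theta):I_r(D_i)\xrightarrow{\ \sim\ }S^{\le r}B\otimes S^{\le i}B,\qquad r\in\{k-1,k\},\quad i\in\{j-1,j\}. \tag{5}$$
They turn the natural maps between these four modules into the evident inclusions of direct summands. The $(k,j)$-component of $\tau$ is $\mathrm{sb}_2$.

(a) Take $s_k=\mu\circ\tau^{-1}\circ\Delta_{k,j}$.

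(b) Write $P=(L,A)$, and choose a cover $\varepsilon:P_0\to P$ as in Lemma 2.2(b). Let
$$P_1=(L_0\times_LL_0,\ A_0\times_AA_0),$$
with projections $d_0,d_1:P_1\to P_0$. On each of our functors, let $\partial$ be the difference of the maps induced by $d_0$ and $d_1$. It commutes with all natural maps, and $\varepsilon\partial=0$.

The kernel of $\varepsilon$ on $D_n(P_0)$ lies in the image of $\partial$. Indeed, by Lemma 2.2(a) it suffices to consider a word with a letter $c\in\ker(L_0\to L)$. Lift that letter to $(c,0)$ and every other letter diagonally.

Let $x\in D_{n-1}(P)$ satisfy $\iota x=0$, and lift it to $x_0\in D_{n-1}(P_0)$. Then $\iota x_0=\partial z$ for some $z\in D_n(P_1)$. In particular $\partial\,\mathrm{sb}(z)=0$.

Choose $y\in I_k(D_j)(P_1)$ with $\mathrm{sb}_2(y)=\Delta_{k,j}\,\mathrm{sb}(z)$. Comparing symbols gives
$$\mu y=\binom nk z+\iota z'\qquad\text{for some }z'\in D_{n-1}(P_1).$$
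Since $\mathrm{sb}_2(\partial y)=0$, the element $\partial y$ is the sum of the images of some $u\in I_{k-1}(D_j)(P_0)$ and $v\in I_k(D_{j-1})(P_0)$. Therefore
$$\iota(\mu u+\mu v)=\partial\mu y=\iota\Bigl(\binom nk x_0+\partial z'\Bigr).$$
For $P_0$, the map $\iota$ is injective by Lemma 2.2(c). Cancel it and apply $\varepsilon$:
$$\binom nk x=\mu(\varepsilon u)+\mu(\varepsilon v)\qquad\text{in }D_{n-1}(P). \tag{6}$$

The images of $\varepsilon u$ and $\varepsilon v$ in $I_k(D_j)(P)$ add up to $\varepsilon\partial y=0$. By (5), there is $t\in I_{k-1}(D_{j-1})(P)$ that maps to $\varepsilon u$ and to $-\varepsilon v$. So the right side of (6) is $\iota\mu t-\iota\mu t=0$. ∎

**Proof of Theorem 2.** By Corollary 3.2 there is an invariant logarithm $\pi$ of order $n-1$.

Suppose first that $n\ge3$ and $1\le k\le n-2$. The composite
$$\theta_B:I_k(B)\to I_k(D_1)\xrightarrow{\ \mu\ }D_{k+1}\to D_{n-1}\xrightarrow{\ \pi\ }B$$
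is an $A$-linear retraction. If $n=2$ and $k=1$, the vanishing of the Atiyah class gives such a retraction directly.

Apply Lemma 2.1 repeatedly, and then multiply in $S(B)$. We obtain
$$\langle w;b_1\otimes\cdots\otimes b_i\rangle\longmapsto\sum_{w_1\sqcup\dots\sqcup w_i=w}\theta_B\langle w_1;b_1\rangle\cdots\theta_B\langle w_i;b_i\rangle .$$
This expression is symmetric in $b_1,\dots,b_i$, so it defines an $A$-linear retraction $I_k(S^iB)\to S^iB$. For $i=0$ we use the retraction for $R$.

Put $j=n-k\le n-1$. By Lemma 3.1(a), $D_j\cong\bigoplus_{i\le j}S^iB$ as $A$-modules, compatibly with $D_{j-1}$. So Proposition 4.1 applies with $A$-linear retractions.

Because $\binom n{n-1}=\binom n1$, there are integers $c_k$ with $\sum c_k\binom nk=g_n$, where $k$ runs over the values just treated. Hence $g_n$ kills $\ker\iota$, and $s=\sum c_ks_k$ is $A$-linear with $\mathrm{sb}\circ s=g_n$.

(a) If $g_n$ is invertible in $R$, then $\iota$ is injective and $g_n^{-1}s$ splits $(E_n)$. So a finite value $\nu=n\ge3$ requires $g_n$ to be non-invertible.

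(b) We use the formula of Theorem 1(b), whose proof in §5 is independent of this part. Let $\tilde\pi$ be the logarithm defining the structure. The hypothesis says that $\tilde\pi$ is invariant on $D_{n-1}$, so $n\le\nu$ and $s$ exists. On $D_n$ we have $d_A\tilde\pi=\mathcal R_n\circ\mathrm{sb}$. Since $s$ is $A$-linear,
$$d_A(\tilde\pi\circ s)=\mathcal R_n\circ\mathrm{sb}\circ s=g_n\mathcal R_n .$$

(c) If the Atiyah class vanishes, the case $n=2$ gives $\nu>2$, and (a) gives $\nu=\infty$. Corollary 3.2 and Lemma 3.1 then supply the isomorphism. Conversely, an invariant logarithm of order $2$ gives the $A$-linear retraction $\theta_B:I_1(B)\to B$. ∎

**Remark 4.2 (naturality).** Let $n\ge3$, let $g_n$ be invertible, and fix the integers $c_k$. Then $\pi$ has a distinguished extension to order $n$, namely the one that vanishes on the image of $s$. The map $s$ is built from $\pi$ by natural operations. So a morphism of pairs that intertwines two invariant logarithms also intertwines their extensions.

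## 5. Proof of Theorem 1

**Existence.** If $B$ is projective, every $(E_n)$ is exact by Lemma 2.2(c), and it splits over $R$ because $S^nB$ is projective. So a logarithm of order $n-1$ extends to order $n$.

In the second case, let $q:L\to A$ be an $R$-linear projection, and let $\pi$ have order $n-1$. Use $\sigma_\pi$ to transport the induced connection on $S^{\le n-1}B$ to a connection $\nabla$ on $D_{n-1}$. Then
$$\nabla'_ly=q(l)*y+\nabla_{l-q(l)}\,y$$
is an $L$-connection that extends the $A$-action and preserves $D_{n-2}$. Apply Proposition 4.1 with $k=1$. Since $n$ is invertible, $(E_n)$ is split exact over $R$, and $\pi$ extends.

**(a)** This is Lemma 3.1(a).

**(b)** Put $r_a=(d_A\pi)(a):D\to B$. This map is $R$-linear, depends $R$-linearly on $a$, and vanishes on $D_1$. Applying the Leibniz rule to (1) gives
$$\nabla^{\mathrm{Bott}}_a\sigma(w)-\sigma(a*w)=\sum_{w'\sqcup w''=w}r_a(w')\,\sigma(w'')=\widehat{r_a\sigma^{-1}}\,(\sigma w).$$
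The last equality holds because $\sigma$ preserves coproducts. This proves the formula for $\mathcal R$. In degree two it reads
$$\mathcal R_2(a;\bar l\,\bar l')=r_a(ll')=\bigl([\nabla_a,\nabla_l]-\nabla_{[a,l]}\bigr)\bar l' ,$$
which is the Atiyah cocycle.

The assignment $\phi\mapsto\phi\sigma_\pi$ is a bijection from the maps with $\phi(1)=0$ and $\phi|_B=\mathrm{id}$ to the logarithms of infinite order. A partition of the set of blocks of a partition is the same as a coarser partition together with a partition of each of its blocks. Hence
$$(\exp\phi)\circ\sigma_\pi=\sigma_{\phi\sigma_\pi}.$$
So $\sigma_{\pi'}\sigma_\pi^{-1}$ is a canonical isomorphism between the structures defined by $\pi$ and $\pi'$. Moreover, every structure isomorphic to that of $\pi$ comes from a logarithm.

**(c)** The terms $\mathcal R_2,\dots,\mathcal R_n$ vanish exactly when the logarithm is invariant on $D_n$. By (a), $D_n$ is an $R$-direct summand of $D$, so every logarithm of order $n$ extends to infinite order. Now apply Corollary 3.2. ∎

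In characteristic zero, a coaugmented coalgebra morphism to $S(B)$ is determined by its projection to $B$. So the map $\mathrm{pbw}^{-1}$ of [LSX] is $\sigma_\pi$ for $\pi=\mathrm{pr}_B\circ\mathrm{pbw}^{-1}$, and we recover their dg-manifold.

## 6. Proof of Theorem 3

In this section, tensor products and symmetric powers of $\Bbbk$-modules are over $\Bbbk$.

**Lemma 6.1.** *Let $K$ be an algebraically closed field of characteristic $p$, let $V=K^4$, and let $0<i<n$. Every $\mathfrak{gl}(V)$-equivariant linear map $\phi:S^nV\to S^iV\otimes S^{n-i}V$ is a scalar multiple of $\Delta_{i,n-i}$.*

*Proof.* Regard $\phi(f)$ as a polynomial on $V^*\times V^*$. Let $\Omega$ be the open set of linearly independent pairs. Fix $(u,v)\in\Omega$, and choose a basis $x_1,\dots,x_4$ of $V$ with $x_3,x_4$ vanishing at $u$ and $v$.

By equivariance, the functional $f\mapsto\phi(f)(u,v)$ kills the images of $x_3\partial_r$ and $x_4\partial_r$ for all $r$. We claim that it kills every monomial $x_1^ax_2^bx_3^cx_4^d$ of degree $n$ with $c+d>0$.

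If $p\nmid c$ or $p\nmid d$, use $x_3\partial_3$ or $x_4\partial_4$. Otherwise we may assume $c>0$, and the monomial equals
$$x_3\partial_4\bigl(x_1^ax_2^bx_3^{c-1}x_4^{d+1}\bigr).$$
This proves the claim. So $\phi(f)(u,v)$ depends only on the restriction of $f$ to the plane spanned by $u$ and $v$.

The coefficients of that restriction are the numbers $(\Delta_{r,n-r}f)(u,v)$ for $0\le r\le n$. They define a surjection of trivial vector bundles on $\Omega$. Hence
$$\phi=\sum_rc_r\,\Delta_{r,n-r}$$
for unique regular functions $c_r$ on $\Omega$. The complement of $\Omega$ has codimension $3$, so each $c_r$ is a polynomial. By uniqueness, it is bihomogeneous of bidegree $(i-r,r-i)$. Thus $c_r=0$ for $r\ne i$, and $c_i$ is constant. ∎

Now let $n=p^e$, $V=\Bbbk^4$ and $\mathfrak h=\mathfrak{gl}(V)$. Consider the exact sequence of free $\Bbbk$-modules
$$0\to Z\to W:=\bigoplus_{0<i<n}S^iV\otimes S^{n-i}V\xrightarrow{\ \mathrm{mult}\ }S^nV\to0. \tag{7}$$

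*This sequence has no $\mathfrak h$-equivariant section.* To see this, map $\Bbbk$ to an algebraically closed field of characteristic $p$ and extend scalars. By Lemma 6.1, any equivariant map $S^nV\to W$ followed by multiplication is a linear combination of the numbers $\binom ni$ with $0<i<n$. All of these vanish in characteristic $p$.

### (a) Lie algebras

Let $M=S^{<n}V\oplus W$, so that $M/Z=S(V)/S^{>n}V$. For $x\in S^iV$ with $0<i<n$, define $T_x\in\operatorname{End}M$ by $T_xW=0$ and, for $y\in S^rV$ with $r<n$,
$$T_xy=\begin{cases}xy& i+r<n,\\ x\otimes y\in W& i+r=n,\\ 0& i+r>n.\end{cases}$$
The map $T$ is $\mathfrak h$-equivariant, and $T_x$ induces multiplication by $x$ on $M/Z$.

Let $\mathfrak a=\operatorname{Hom}(S^{<n}V,Z)\subset\operatorname{End}M$. These are exactly the endomorphisms that kill $W$ and induce zero on $M/Z$. Since $S(V)$ is commutative,
$$\mathfrak n=T(V)\oplus\mathfrak a$$
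is an $\mathfrak h$-stable Lie subalgebra of $\operatorname{End}M$, with abelian ideal $\mathfrak a$. We identify $T(V)$ with $V$.

Take the pair $(\mathfrak g,\mathfrak h)$ with $\mathfrak g=\mathfrak h\ltimes\mathfrak n$. Then $B=\mathfrak n$ and $D=U(\mathfrak n)$, with $\mathfrak h$ acting by derivations. Letting $\mathfrak g$ act on $B$ through its quotient $\mathfrak h$ shows that the Atiyah class vanishes.

*We have $\nu\ge n$.* A product in $\operatorname{End}M$ of $r$ elements of $\mathfrak n$, with $0<r<n$, kills $W$ and induces multiplication by an element of $S^rV$ on $M/Z$. So it lies in
$$\mathfrak a\oplus\bigoplus_{0<i<n}T(S^iV).$$
This module projects equivariantly onto $\mathfrak n$. Composing with the projection, and sending $1$ to $0$, gives an invariant logarithm of order $n-1$.

*We have $\nu\le n$.* Suppose $s:S^n\mathfrak n\to U^{\le n}(\mathfrak n)$ were an equivariant section. Send $x\in S^nV$ to the $W$-component of $s(x)\cdot1$, where $1\in S^0V\subset M$. This map is equivariant.

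Its composite with multiplication gives the degree-$n$ part of the image of $s(x)$ in $U(\mathfrak n/\mathfrak a)=S(V)$, and that part is $x$. We have split (7), a contradiction.

### (b) Bounded rank

Let $R=S(\mathfrak a)$, with $\mathfrak g$ acting by the derivations that extend its action on the ideal $\mathfrak a$. Adjoin to $\mathfrak g$ a central element $z$ that acts by zero.

In the action Lie–Rinehart algebra $R\otimes(\mathfrak g\oplus\Bbbk z)$, consider the elements $N_f=1\otimes f-f\otimes z$ for $f\in\mathfrak a$. They have zero anchor and satisfy $[1\otimes x,N_f]=N_{[x,f]}$. So their $R$-span is an ideal.

Let $L$ be the quotient, and let $A=R\otimes\mathfrak h$. Then $A$ is free of rank $16$, and $B=R\otimes(V\oplus\Bbbk z)$ is free of rank $5$.

Let $\mathfrak g\oplus\Bbbk z$ act diagonally on $B$, acting on the second factor through $\mathfrak h$. This defines a flat $L$-connection extending the Bott action. So the Atiyah class vanishes.

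The morphism $(\mathfrak g,\mathfrak h)\to(L,A)$ induces equivariant maps $\lambda:U^{\le i}(\mathfrak n)\to D_i(L,A)$. For $i<n$, part (a) gives equivariant sections $s:S^i\mathfrak n\to U^{\le i}(\mathfrak n)$. For $m<n$, the formula
$$f\,x\,z^{m-i}\longmapsto f\,z^{m-i}\cdot\lambda s(x)\qquad(f\in R,\ x\in S^iV)$$
is an $A$-linear section of $(E_m)$, which is exact by Lemma 2.2(c). Hence $\nu(L,A)\ge n$.

The induced map $\mathfrak n\to B$ identifies $\mathfrak n$ with $(1\otimes V)\oplus(\mathfrak a\otimes z)$. This is an $\mathfrak h$-direct summand, because $\mathfrak h$ preserves the grading of $R$. An invariant logarithm of order $n$ for $(L,A)$, composed with $\lambda$ and with the projection $B\to\mathfrak n$, would give one for $(\mathfrak g,\mathfrak h)$. Hence $\nu(L,A)=n$.

### The values 2 and ∞

Abelian pairs have $\nu=\infty$.

For $\nu=2$, take the Lie ring spanned by $e_{-1}=\partial_x$, $e_0=x\partial_x$ and $e_1=\tfrac12x^2\partial_x$. Extend scalars to $\Bbbk$, and let $A=\langle e_0,e_1\rangle$. Then $e_1$ acts by zero on $B$, but $e_1*(e_{-1}e_{-1})=e_{-1}$. So no logarithm of order $2$ is invariant. ∎

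## 7. Proof of Theorem 4

On an affine open set $U$, we have $\mathcal D_n(U)=D_n(\mathcal T_X(U),0)$. Formula (1) commutes with restriction. As in Corollary 3.2, it follows that $\nu(X)>n$ exactly when there is a global logarithm $\mathcal D_n\to\mathcal T_X$.

Suppose that $n\ge3$ is not a power of $p$. By Remark 4.2, the distinguished local extensions of a global logarithm of order $n-1$ glue. This proves the first assertion.

For the examples, let $n=p^e$ and $\Gamma=\mathbb Z/n$. Take coordinates $t_i$ for $i\in\Gamma$, and $w_J$ for the proper nonempty subsets $J\subset\Gamma$. Write $t_J=\prod_{i\in J}t_i$. Let $H$ be the smooth hypersurface
$$\sum_Jw_J=t_\Gamma ,$$
on which $\Gamma$ acts by translating indices.

Let $Y$ be an ordinary elliptic curve, on which $\Gamma$ acts through translation by a point of order $n$. The diagonal action on $Y\times H$ is free. So
$$X=(Y\times H)/\Gamma$$
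is smooth and quasi-projective. By étale descent, logarithms on $X$ are the $\Gamma$-equivariant logarithms on $Y\times H$.

*We have $\nu(X)\ge n$.* On $H\times H$, use primes for the coordinates of the second factor. Put $\xi_i=t_i'-t_i$ and $\xi_J=\prod_{i\in J}\xi_i$, and define
$$\omega_J=\begin{cases}w_J'-w_J&|J|=1,\\ w_J'-w_J-\xi_J\,t_{J^c}&|J|\ge2.\end{cases}$$
Expanding $\prod_i(t_i+\xi_i)$ gives
$$\sum_J\omega_J=\sum_i\xi_i\,t_{\Gamma\setminus\{i\}}+\xi_\Gamma. \tag{8}$$

For an operator $Q$ on $H$, let $Q[F]$ denote the result of applying $Q$ in the primed variables and then restricting to the diagonal. If $Q$ has order less than $n$, then $Q[\xi_\Gamma]=0$. By (8), the vector field
$$\pi_H(Q)=\sum_iQ[\xi_i]\,\partial_{t_i}+\sum_JQ[\omega_J]\,\partial_{w_J}$$
is tangent to $H$. The map $\pi_H$ is $\mathcal O$-linear and equivariant, kills $1$, and fixes vector fields. So it is an equivariant logarithm of order $n-1$.

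Let $\eta$ be a nonzero translation-invariant vector field on $Y$. Every local operator on $Y\times H$ is uniquely of the form $\sum_rQ_r\eta^r$, with $Q_r$ an operator along $H$. The formula $\pi_H(Q_0)+Q_1(1)\,\eta$ defines an equivariant logarithm of order $n-1$ on $Y\times H$.

*We have $\nu(X)\le n$.* Suppose the symbol map of order $n$ on $Y\times H$ had an equivariant section. The vectors $\partial_{t_i}$ are tangent to $H$ at the origin. So $\prod_i\partial_{t_i}$ is an invariant section of $S^n\mathcal T$ along $Y\times\{0\}$. Let $Q$ be its lift under the section.

For a regular function $F$ on $H$, the function $Q(F)$ on the complete curve $Y$ is constant. Thus $Q$ is a $\Gamma$-invariant linear functional on $\mathcal O(H)$. Its symbol gives $Q(t_\Gamma)=1$.

On the other hand, every $\Gamma$-orbit of proper nonempty subsets has cardinality divisible by $p$. Therefore
$$Q(t_\Gamma)=\sum_JQ(w_J)=0,$$
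a contradiction. ∎
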